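# A short computation of $V(2)_*TC(BP\langle 2\rangle)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Angelini-Knoll, Ausoni, Culver, Höning and Rognes that determines $V(2)_*TC(BP\langle2\rangle)$ for $p\ge7$, including its module structure and preferred generators. Modulo $v_3$, only three Tate differentials beyond $d_2$ matter. The first comes from the Steenrod operation $P^1$. The other two are forced because the Frobenius image of the polynomial generator of $V(2)_*THH$ has nonzero Bockstein, and so is not a $p$-th power.

## 1. Introduction

Fix a prime $p\ge7$. Let $B=BP\langle2\rangle$ be an $E_3$ $BP$-algebra form of the truncated Brown–Peterson spectrum [HW], and let $\mathbb T$ be the circle group. Write

$$H=H\mathbb F_p,\qquad V=V(2),\qquad X=THH(B),\qquad TC=TC(B).$$

As recalled in Lemma 1, $V_*X=\Lambda[\mu]$. Here $\Lambda=E(\lambda_1,\lambda_2,\lambda_3)$ is an exterior algebra over $\mathbb F_p$, $|\lambda_k|=2p^k-1$ and $|\mu|=2p^3$. The homotopy fixed point spectral sequence for $V_*X^{h\mathbb T}$ starts from $\Lambda[\mu,t]$, with $|t|=-2$. Let $\partial\in V_{-1}TC$ be the image of $1$ under the boundary map $V_0X^{t\mathbb T}\to V_{-1}TC$.

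**Theorem.** *The classes $\lambda_k$ lift to $V_*K(B)$, hence to $V_*TC$. Fix any lifts to $V_*TC$. For $k\in\{1,2,3\}$ and $0<d<p$ there is a unique class*

$$\Xi_{k,d}\in V_{2(p-d)p^{k-1}-1}TC$$

*whose image in $V_*X^{h\mathbb T}$ is detected by $t^{dp^{k-1}}\lambda_k$. These classes satisfy $\lambda_k\Xi_{k,d}=0$, and multiplication gives an isomorphism of $\mathbb F_p[v_3]\otimes\Lambda$-modules*

$$
\begin{aligned}
V_*TC\;\cong\;&\mathbb F_p[v_3]\otimes E(\partial,\lambda_1,\lambda_2,\lambda_3)\\
\oplus\;&\mathbb F_p[v_3]\otimes E(\lambda_2,\lambda_3)\otimes\mathbb F_p\{\Xi_{1,d}\mid 0<d<p\}\\
\oplus\;&\mathbb F_p[v_3]\otimes E(\lambda_1,\lambda_3)\otimes\mathbb F_p\{\Xi_{2,d}\mid 0<d<p\}\\
\oplus\;&\mathbb F_p[v_3]\otimes E(\lambda_1,\lambda_2)\otimes\mathbb F_p\{\Xi_{3,d}\mid 0<d<p\}.
\end{aligned}
$$

*In particular, $V_*TC$ is a free $\mathbb F_p[v_3]$-module on $12p+4$ generators in degrees $-1\le *\le 2p^3+2p^2+2p-3$.*

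### Previous proofs

This is Theorem 1.1 of [AACHR]. Its analogues for $BP\langle0\rangle$ and $BP\langle1\rangle$ are due to Bökstedt–Madsen [BöM] and Ausoni–Rognes [AuR].

The proof in [AACHR] develops Cartan formulas for homotopy power operations, and uses them to detect classes related to $\beta_1$ and $\gamma_1$ in approximate homotopy fixed points of $THH(BP)$. It then finds infinitely many families of differentials by induction over the groups $C_{p^n}$, and constructs the $\Xi_{k,d}$ as infinite series.

The simplest previous proof we know is that of Angelini-Knoll [AK]. It computes syntomic cohomology and then shows that a motivic spectral sequence collapses. It rests on the even filtration of Hahn–Raksit–Wilson [HRW], on its relation to derived $BP_*BP$-comodules, and on results of [AKHW]. That method also treats $E_1$ forms, the prime $5$ and higher heights, which we do not consider.

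### What is new

Our proof uses only the homology of $THH$, classical homology operations, Bökstedt's class in $K_{2p-1}(\mathbb Z)$, and standard facts about Smith–Toda complexes and cyclotomic spectra. It needs no motivic filtration, no homotopy Cartan formula, no $\beta$- or $\gamma$-elements, and no group $C_{p^n}$ with $n>1$. It does not assume the Segal conjecture or the Lichtenbaum–Quillen property for $B$. There are three new points.

1. **A Bockstein forces the two long differentials** (§6). If either failed, $\varphi(\mu)$ would be a $p$-th power, although its Bockstein $\varphi(\lambda_3)$ is nonzero.
2. **Degree modulo $2p$ does the work of the motivic weight.** The whole calculation can therefore be made with the ordinary finite spectrum $V/v_3$. We need no ring structure on this spectrum, so $p=7$ is included.
3. **The relations $\lambda_k\Xi_{k,d}=0$ follow from freeness**, a degree count and $\lambda_k^2=0$ (§8).

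Two ideas are borrowed. Reducing modulo the next $v_n$, and then comparing $X^{t\mathbb T}$ with $X^{tC_p}$, is the strategy of [HRW, §6], where it is applied to motivic associated gradeds. Lifting the $\lambda_k$ by power operations comes from [AuR] and [AACHR]. We prove everything we need from both ideas.

## 2. Standard inputs

Homology has $\mathbb F_p$-coefficients, and $\doteq$ means equality up to a nonzero scalar. We write $\lambda_S=\prod_{k\in S}\lambda_k$ for $S\subset\{1,2,3\}$. A circle action gives an operator $\sigma$ of degree one. Since $p$ is odd, it is a derivation and $\sigma^2=0$.

**(A) Smith–Toda complexes** [To], [YY]. The spectrum $V$ is a homotopy commutative and associative ring spectrum. The ring map $h\colon V\to H$ identifies $H_*V$ with $E(\tau_0,\tau_1,\tau_2)$ in the dual Steenrod algebra $\mathcal A_*$. The class $v_3\in\pi_{2p^3-2}V$ is the attaching map of the cell $\tau_3$ of $V(3)$. For $0<q\le 2p-2$, the only nonzero group $\pi_qV$ is $\pi_{2p-3}V=\mathbb F_p$.

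**(B) Homology of $THH$** [AnR, Thm. 5.12]; see also [ACH, §2]. We have $H_*B=\mathbb F_p[\bar\xi_k\mid k\ge1]\otimes E(\bar\tau_k\mid k\ge3)\subset\mathcal A_*$ and

$$H_*X=H_*B\otimes E(\sigma\bar\xi_1,\sigma\bar\xi_2,\sigma\bar\xi_3)\otimes\mathbb F_p[\sigma\bar\tau_3].$$

The $\sigma\bar\xi_k$ are comodule primitives, and $\sigma\bar\tau_3$ has coaction $1\otimes\sigma\bar\tau_3+\bar\tau_0\otimes\sigma\bar\xi_3$. In particular, the homology Bockstein satisfies

$$\beta(\sigma\bar\tau_3)\doteq\sigma\bar\xi_3. \tag{1}$$

Also $\pi_*THH(\mathbb F_p)=\mathbb F_p[\mu_0]$ with $|\mu_0|=2$, and $\mu_0^{p^3}$ has Hurewicz image $\sigma\bar\tau_3$.

**(C) Cyclotomic structure** [NS]. Put $Z=X^{tC_p}$, with its residual circle action. The Frobenius $\varphi\colon X\to Z$ is an equivariant map of $E_2$ rings. After $p$-completion, $X^{t\mathbb T}\simeq Z^{h\mathbb T}$, and there is a fiber sequence of $TC$-modules

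$$TC\longrightarrow X^{h\mathbb T}\xrightarrow{\ \varphi^{h\mathbb T}-\mathrm{can}\ }X^{t\mathbb T}. \tag{2}$$

The $p$-completion of $TC$ is $(-1)$-connective [CMM, §2]. The class $\varphi(\mu_0)$ is a unit in $\pi_*THH(\mathbb F_p)^{tC_p}$ [NS, §IV.4].

**(D) Traces and homology operations.** These facts are used only in §4.

- The trace $K_{2p-1}(\mathbb Z)\to THH_{2p-1}(\mathbb Z)=\mathbb Z/p$ is onto (Bökstedt; see [Ro, Thm. 1.1]).
- The map $K(BP)\to K(\mathbb Z_{(p)})$ is $(2p-1)$-connected [BöM, Prop. 10.9].
- $BP$ is a retract of $MU_{(p)}$ as an $E_4$ ring [BaM].
- For an $E_\infty$ ring, the trace is an $E_\infty$ map [BGT], and $\sigma$ commutes with the Dyer–Lashof operations $Q^s$ [AnR, Prop. 5.9].
- We have $Q^{p^k}\bar\xi_k=\bar\xi_{k+1}$ in $\mathcal A_*$, and $Q^sy=0$ if $2s<|y|$. By the Nishida relations, $P^1_*Q^s$ is a multiple of $Q^{s-1}$ [BMMS, §§III.1–2].

**(E) Spectral sequences** [HR]. For $G=\mathbb T$ or $C_p$ we use the homotopy fixed point and Tate spectral sequences

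$$E_2^{s,q}=H^s(BG;\pi_qY)\Rightarrow\pi_{q-s}Y^{hG},\qquad \hat E_2^{s,q}=\hat H^s(G;\pi_qY)\Rightarrow\pi_{q-s}Y^{tG},$$

the second only for connective $Y$. We call $s$ the column and $q$ the row. The differential $d_r$ raises them by $r$ and $r-1$, respectively. Both spectral sequences respect equivariant pairings. They converge strongly if $E_2$ is finite in each bidegree, or if they collapse at a finite page. For $G=\mathbb T$ they start from $\pi_*Y[t]$ and $\pi_*Y[t^{\pm1}]$, and $d_2(t^jy)=t^{j+1}\sigma y$.

## 3. Coefficients

Define $W$ by the cofiber sequence

$$\Sigma^{2p^3-2}V\xrightarrow{\ \cdot v_3\ }V\xrightarrow{\ i\ }W\xrightarrow{\ \delta\ }\Sigma^{2p^3-1}V.$$

By associativity, the first map is left $V$-linear up to homotopy. Passing to cofibers gives a pairing $V\wedge W\to W$ for which $i$ and $\delta$ are linear. This is the only product we use on $W$. The map $h$ extends to $h\colon W\to H$.

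**Lemma 1.**

(a) *For every $B$-module $N$, the map $h\colon V_*N\to H_*N$ is injective.*

(b) *$V_*X=\Lambda[\mu]$, where $h\lambda_k=\sigma\bar\xi_k$ and $h\mu=\sigma\bar\tau_3$. The operator $\sigma$ vanishes on $V_*X$.*

(c) *There is a class $\epsilon\in W_{2p^3-1}B$ with $\sigma\epsilon=\mu$ in $W_*X$. For $A=X$ or $Z$, every element of $W_*A$ is uniquely of the form $y+z\epsilon$ with $y,z\in V_*A$.*

Here $Z$ is a ring under $B$ via $B\to X\xrightarrow{\varphi}Z$, and we suppress $i$ from the notation.

*Proof.* (a) By (A) and (B), the composite of right $B$-module maps $V\wedge B\to H\wedge B\to H$ is a homology isomorphism, hence an equivalence. So the first map is split injective. Apply $-\wedge_BN$.

(b) The spectrum $V\wedge X\simeq H\wedge_BX$ is an $H$-module. Hence $V_*X$ is the algebra of primitives in $H_*V\otimes H_*X$, and it has the Poincaré series of $\Lambda[\mu]$. The primitives $1\otimes\sigma\bar\xi_k$ and $1\otimes\sigma\bar\tau_3+\tau_0\otimes\sigma\bar\xi_3$ define $\lambda_k$ and $\mu$. They generate a copy of $\Lambda[\mu]$, which is therefore everything. The last claim follows from (a) and $\sigma^2=0$.

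(c) Since $V_*B=\mathbb F_p$, there is a class $\epsilon$ with $\delta\epsilon=1$. Then $\delta(z\epsilon)=\pm z$, which gives the decomposition of $W_*A$.

The image of $\epsilon$ in $W_{2p^3-1}H$ is nonzero, as one sees by applying $\delta$. The map $h\colon W_{2p^3-1}H\to\mathcal A_*$ is the conjugate of the inclusion $H_{2p^3-1}W=\mathbb F_p\{\tau_3\}\subset\mathcal A_*$. Thus $h\epsilon\doteq\bar\tau_3$, and $h\sigma\epsilon\doteq\sigma\bar\tau_3\ne0$. Since $W_{2p^3}X=\mathbb F_p\{\mu\}$, we can rescale $\epsilon$ so that $\sigma\epsilon=\mu$. ∎

## 4. Lifting the exterior generators

**Lemma 2.** *The classes $\lambda_1,\lambda_2,\lambda_3\in V_*X$ come from $\pi_*K(B)$, $V(0)_*K(B)$ and $V_*K(B)$, respectively.*

*Proof.* Put $U=MU_{(p)}$, and use the ring maps $BP\to U\to BP\to B$. By (D), some class in $K_{2p-1}(BP)$ maps to a generator of $THH_{2p-1}(\mathbb Z_{(p)})$. This generator has nonzero Hurewicz image, because $THH(\mathbb Z_{(p)})$ is an $H\mathbb Z$-module. Also $H_{2p-1}THH(BP)\cong H_{2p-1}X=\mathbb F_p\{\sigma\bar\xi_1\}$.

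Rescaling and mapping to $U$, we get a spherical class $x_1\in H_{2p-1}K(U)$ with trace $\sigma b$, where $b\in H_*U$ is the image of $\bar\xi_1$. Put

$$x_2=Q^px_1,\qquad x_3=Q^{p^2}x_2.$$

Their traces are $\sigma Q^pb$ and $\sigma Q^{p^2}Q^pb$. The $E_\infty$ map $U\to H$ sends $b$, $Q^pb$, $Q^{p^2}Q^pb$ to $\bar\xi_1$, $\bar\xi_2$, $\bar\xi_3$. Since $H_*B\subset\mathcal A_*$, each $x_k$ maps to $\sigma\bar\xi_k\in H_*X$. By Lemma 1(a), it now suffices to lift $x_2$ to $V(0)_*K(U)$ and $x_3$ to $V_*K(U)$.

We use the Atiyah–Hirzebruch spectral sequence of an extended power $D_pY=(Y^{\wedge p})_{h\Sigma_p}$. If $Y$ is $c$-connective, then $D_pY$ is $pc$-connective.

The class $x_2$ comes from $H_{2p^2-1}D_pS^{2p-1}$. The obstructions to lifting there lie in $H_{2p^2-2-q}(D_pS^{2p-1};\pi_qV(0))$ for $0<q\le p-2$. These coefficient groups vanish, so $x_2$ lifts.

By duality, this lift is a map $Y=S^{2p^2-2}\cup_pe^{2p^2-1}\to K(U)$ that carries the top homology class $y$ to $x_2$. So $x_3$ comes from $Q^{p^2}y\in H_{2p^3-1}D_pY$. The obstructions to lifting this class lie in $H_{2p^3-2-q}(D_pY;\pi_qV)$ for $0<q\le2p-2$. By (A) there is only one, given by the first $k$-invariant of $V$. This is a Steenrod operation of degree $2p-2$, hence a multiple of $P^1$. But $P^1_*Q^{p^2}y$ is a multiple of $Q^{p^2-1}y=0$. ∎

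From now on, fix arbitrary lifts $\lambda_k\in V_*TC$. Their existence shows that the $\lambda_k$ are infinite cycles in the spectral sequences for $V\wedge X$. The maps $\varphi^{h\mathbb T}$ and $\mathrm{can}$ agree on the resulting classes $\lambda_S\in V_*X^{h\mathbb T}$.

## 5. The Frobenius modulo $v_3$

Put

$$R=V_*Z,\qquad M=W_*X^{h\mathbb T},\qquad \hat M=W_*X^{t\mathbb T}=W_*Z^{h\mathbb T}.$$

Let $\rho\colon\hat M\to W_*Z$ be the forgetful map. The Postnikov truncation $V\wedge X\to H$ induces a ring homomorphism $e\colon R\to\pi_*H^{tC_p}$. This is the edge map to row $0$ of the $C_p$-Tate spectral sequence. The even part of its target is $\pi_*H^{t\mathbb T}=\mathbb F_p[t^{\pm1}]$.

**Lemma 3.** *The class $\varphi(\mu)$ is a unit in $R$. The composite*

$$\hat M\xrightarrow{\ \rho\ }W_*Z=R\oplus R\epsilon\longrightarrow R$$

*is bijective. In particular, $\rho$ is injective.*

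*Proof.* By (B) and Lemma 1(a), $\mu$ maps to $\mu_0^{p^3}$ in $V_*THH(\mathbb F_p)$. The map $e$ factors through $V_*THH(\mathbb F_p)^{tC_p}$, where $\varphi(\mu_0)$ is a unit. Hence $e\varphi(\mu)\doteq t^{-p^3}$.

So $t^{-p^3}$ is an infinite cycle in the multiplicative spectral sequence converging to $R$. By the Leibniz rule, so is its inverse. Thus $\varphi(\mu)$ has an inverse modulo elements detected in positive rows. The filtration is complete, so a geometric series gives an actual inverse.

For $z\in R$ we have $\sigma(z\epsilon)=\pm z\varphi(\mu)+\sigma(z)\epsilon$. Therefore $\sigma$ is injective on $R\epsilon$, and $\sigma(R\epsilon)$ projects isomorphically onto $R$. It follows that $W_*Z=\sigma(R\epsilon)\oplus R\epsilon$ and

$$\ker\sigma=\operatorname{im}\sigma=\sigma(R\epsilon).$$

The $E_3$-page of the homotopy fixed point spectral sequence for $W\wedge Z$ is thus $\ker\sigma$, concentrated in column $0$. So $\rho$ maps $\hat M$ isomorphically onto $\sigma(R\epsilon)$. ∎

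## 6. The three differentials

Write $\hat E_r(V)$ and $\hat E_r(W)$ for the $\mathbb T$-Tate spectral sequences of $V\wedge X$ and $W\wedge X$. By Lemma 1, the latter has $d_2(z\epsilon)=\pm t\mu z$ for $z\in\Lambda[\mu,t^{\pm1}]$. Hence

$$\hat E_3(W)=\Lambda[t^{\pm1}].$$

**Proposition 4.** *The remaining nonzero differentials in $\hat E(W)$ are*

$$d_{2p^k}\bigl(t^{jp^{k-1}}\lambda_S\bigr)\doteq t^{(j+p)p^{k-1}}\lambda_k\lambda_S\qquad(k=1,2,3,\quad p\nmid j,\quad k\notin S),$$

*and $\hat E_\infty(W)=\Lambda[t^{\pm p^3}]$.*

*Proof.* **Step 1: the form of the differentials.** The spectral sequence $\hat E(V)$ is multiplicative. It is concentrated in even columns, so a differential from row $0$ lands in an odd row. Its first three odd rows are $2p^k-1$, spanned by the classes $t^j\lambda_k$.

By induction on $k$ and the Leibniz rule, $t^{p^{k-1}}$ therefore survives to page $2p^k$, and there are scalars $c_k$ with

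$$d_{2p^k}\bigl(t^{jp^{k-1}}\lambda_S\bigr)=j\,c_k\,t^{(j+p)p^{k-1}}\lambda_k\lambda_S\qquad(j\in\mathbb Z). \tag{3}$$

By naturality the same holds in $\hat E(W)$. We must show that each $c_k$ is nonzero.

**Step 2: $c_1\ne0$.** Let $X'=F(S^{2p+3}_+,X)^{\mathbb T}$ be the approximation to $X^{h\mathbb T}$ over $\mathbb{CP}^{p+1}$. If $c_1=0$, then $t$ detects a class $x\in V_{-2}X'$. Its image $hx$ is detected by $t$ in the spectral sequence

$$H_*X[t]/(t^{p+2})\Rightarrow H_*X'.$$

In total degree $-2$ this $E_2$-page is spanned by $t$ and $t^p\bar\xi_1$, and $d_2(t^p\bar\xi_1)=t^{p+1}\sigma\bar\xi_1\neq0$. So $hx$ is the image of $t$ under the unit map $H^{-*}(\mathbb{CP}^{p+1})\to H_*X'$. This unit map is injective, because row $0$ receives no differentials.

Since $P^1t=t^p\neq0$, the map $P^1\colon H\to\Sigma^{2p-2}H$ acts nontrivially on $hx$. But $P^1\circ h\in H^{2p-2}(V)=0$. This contradiction shows that $c_1\ne0$.

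**Step 3: degrees modulo $2p$.** We now have $\hat E_{2p+1}(W)=\Lambda[t^{\pm p}]$. The monomial $t^{pj}\lambda_S$ has total degree congruent to $-\#S$ modulo $2p$. This has three consequences.

(i) *A power of $t^p$ supports no differential longer than $2p^3$.* Indeed, its target must involve exactly one $\lambda_k$. By (3), the powers of $t^{\pm p^3}$ are therefore infinite cycles, and so are their $\Lambda$-multiples.

(ii) *The class $\varphi(\lambda_3)\in R$ is nonzero.* Total degree $2p^3$ is spanned by the infinite cycle $t^{-p^3}$, so $\lambda_3$ is not a boundary. Thus $\mathrm{can}(\lambda_3)\ne0$ in $\hat M$. By Lemma 3,

$$\varphi(\lambda_3)=\rho\,\varphi^{h\mathbb T}(\lambda_3)=\rho\,\mathrm{can}(\lambda_3)\neq0.$$

(iii) *The map $e$ is injective on $R_{2pj}$, and it is nonzero there if $t^{-pj}$ is an infinite cycle in $\hat E(W)$.* Indeed, $R\cong\hat M$ vanishes in degrees congruent to $1$ modulo $2p$. So $R\epsilon$ vanishes in degree $2pj$, and $\rho\colon\hat M_{2pj}\to W_{2pj}Z=R_{2pj}$ is an isomorphism. It commutes with the edge maps to row $0$, by naturality for $W\wedge X\to H$. Finally, only the class $t^{-pj}$ in row $0$ can contribute to $\hat M_{2pj}$.

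**Step 4: $c_2\ne0$ and $c_3\ne0$.** Suppose that $t^{-p^2}$ is an infinite cycle in $\hat E(W)$. By (iii) there is a class $y\in R_{2p^2}$ with $e(y)=t^{-p^2}$. Then $e(y^p)\doteq e\varphi(\mu)$, so (iii) gives

$$\varphi(\mu)\doteq y^p.$$

The Bockstein is a derivation of the graded-commutative ring $H_*Z$, so it kills $(hy)^p$. By (1) and naturality,

$$0=\beta\,h\varphi(\mu)=\varphi_*\beta(\sigma\bar\tau_3)\doteq\varphi_*(\sigma\bar\xi_3)=h\varphi(\lambda_3).$$

This contradicts (ii), because $h$ is injective on $R$ by Lemma 1(a).

So $t^{-p^2}$ supports a nonzero differential. By Step 1 and (i), this differential is $d_{2p^3}$, and so $c_3\ne0$. If $c_2$ were zero, then $t^p$ would survive to $\hat E_{2p^3}(V)$. The Leibniz rule would give $d_{2p^3}(t^{-p^2})=0$ there, and hence in $\hat E(W)$. So $c_2\ne0$ as well.

Formula (3) now gives $\hat E_{2p^k+1}(W)=\Lambda[t^{\pm p^k}]$ for $k=1,2,3$. By (i) there are no further differentials. ∎

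## 7. Topological cyclic homology modulo $v_3$

The eight degrees $|\lambda_S|$ are distinct modulo $2p^3$. By Proposition 4, $\hat M$ is therefore one-dimensional in each degree $|\lambda_S|+2jp^3$, where it is detected by $t^{-jp^3}\lambda_S$, and it is zero in all other degrees. Write

$$\hat M=\hat M_-\oplus\hat M_0\oplus\hat M_+$$

according as $j<0$, $j=0$ or $j>0$. Thus $\hat M_-$ is the part detected in positive columns.

Let $E(W)$ be the homotopy fixed point spectral sequence converging to $M$. Its $E_3$-page is $\Lambda[t,\mu]/(t\mu)$, so $M$ is finite in each degree. The map $E_2(W)\to\hat E_2(W)$ is the inclusion of the columns $s\ge0$. Induction on $r$ shows that $E_r^s\to\hat E_r^s$ is onto for $s\ge0$ and bijective for $s\ge r-1$. In other words, the differentials of $E(W)$ are exactly the Tate differentials that start in a column $s\ge0$.

Hence $E_\infty^s\to\hat E_\infty^s$ is onto for $s\ge0$, and its kernel consists of the targets of Tate differentials that start in negative columns. In column $0$ this gives $E_\infty^0=\Lambda[\mu]$. In positive columns, Proposition 4 shows that the kernel has basis

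$$t^{dp^{k-1}}\lambda_k\lambda_S\qquad(k=1,2,3,\quad 0<d<p,\quad k\notin S). \tag{4}$$

Now decompose

$$M=M_-\oplus M_0\oplus M_+.$$

Here $M_-=\ker(M\to W_*X)$ is the part detected in positive columns. The summand $M_0$ is spanned by the classes $\lambda_S$ coming from $TC$. The summand $M_+$ is spanned by arbitrary lifts of the classes $\lambda_S\mu^j$ with $j>0$. We evaluate the two maps in (2) on each summand. Note that $\rho\varphi^{h\mathbb T}$ is the composite $M\to W_*X\xrightarrow{\varphi}W_*Z$.

- **On $M_-$**, the map $\varphi^{h\mathbb T}$ is zero, since $\rho$ is injective. The map $\mathrm{can}\colon M_-\to\hat M_-$ is onto on associated gradeds. So it is onto, and the associated graded of its kernel $L$ has basis (4).
- **On $M_0$**, the two maps agree.
- **On $M_+$**, the map $\mathrm{can}$ is zero. Indeed, its image lies in $\hat M_-\oplus\hat M_0$ by filtration, and in $\hat M_+$ by degree. The map $\varphi^{h\mathbb T}\colon M_+\to\hat M_+$ is bijective. To see this, note that $\rho\varphi^{h\mathbb T}$ sends a lift of $\lambda_S\mu^j$ to $\varphi(\lambda_S)\varphi(\mu)^j$. This is nonzero, because $\varphi(\mu)$ is a unit and $\varphi(\lambda_S)=\rho\,\mathrm{can}(\lambda_S)\ne0$.

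So $\varphi^{h\mathbb T}-\mathrm{can}$ has kernel $M_0\oplus L$ and cokernel $\hat M_0$. Since (2) is a sequence of $TC$-modules, we obtain the following.

**Proposition 5.** *There is a short exact sequence*

$$0\to\Lambda\{\partial\}\to W_*TC\to M_0\oplus L\to0,$$

*where $M_0$ has basis $\{\lambda_S\}$ and the associated graded of $L$ has basis (4).* ∎

## 8. Proof of the theorem

The first assertion of the theorem is Lemma 2.

**Construction of $\Xi_{k,d}$.** Choose a class in $W_*TC$ whose image lies in $L$ and is detected by $t^{dp^{k-1}}\lambda_k$. Its degree is at most $2p^3-2p^2-1$. So its image under $\delta$ lies in degree at most $-2p^2$, where $V_*TC$ vanishes. The class therefore lifts to an element $\Xi_{k,d}\in V_*TC$.

The map $V\wedge X\to W\wedge X$ is an equivalence on Postnikov truncations below degree $2p^3-1$. Hence the image of $\Xi_{k,d}$ in $V_*X^{h\mathbb T}$ is not detected below row $2p^k-1$. By comparison with $W$, it is detected by $t^{dp^{k-1}}\lambda_k$. In particular, $\Xi_{k,d}$ maps to zero in $V_*X$.

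**Freeness.** By Proposition 5 and the pairing of spectral sequences, the classes

$$\lambda_S,\qquad \partial\lambda_S,\qquad \lambda_S\Xi_{k,d}\quad(k\notin S) \tag{5}$$

in $V_*TC$ map to a basis of $W_*TC$. So $V_*TC\to W_*TC$ is onto. By the long exact sequence, $v_3$ acts injectively on $V_*TC$, with cokernel $W_*TC$. Since $V_*TC$ is bounded below, it is free over $\mathbb F_p[v_3]$ on the classes (5).

There are $16+12(p-1)=12p+4$ of these classes. The lowest is $\partial$, in degree $-1$. The highest is $\lambda_1\lambda_2\lambda_3$, in degree $2p^3+2p^2+2p-3$.

**Uniqueness of $\Xi_{k,d}$.** The degrees of the $\Xi_{k,d}$ are distinct, positive, odd and less than $2p^3-3$. Each is either less than $2p$ or congruent to $-1$ modulo $2p$.

The other basis elements of positive odd degree less than $2p^3-3$ are $\lambda_1$, $\lambda_2$, $\partial\lambda_1\lambda_2$ and some of the $\lambda_1\lambda_2\Xi_{3,d}$. The last two kinds have degree greater than $2p$ and congruent to $-3$ modulo $2p$. The classes $\lambda_1$ and $\lambda_2$ are nonzero in $V_*X$. So $\Xi_{k,d}$ spans the kernel of $V_*TC\to V_*X$ in its degree, and it is determined by its detecting class.

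**The relations.** Since $TC$ is an $E_2$ ring, $V_*TC$ is graded-commutative, and $\lambda_k^2=0$. It remains to show that $\lambda_k\Xi_{k,p-a}=0$ for $0<a<p$.

For a class $x$ of even degree, put $w(x)=|x|/2+1$. Then $w(\lambda_k\Xi_{k,p-a})=p^k+ap^{k-1}$. The generators (5) of even degree have the following values, where $i\ne j$ and $0<b<p$.

| $x$ | $w(x)$ |
|---|---|
| $1$ | $1$ |
| $\partial\lambda_i$ | $p^i$ |
| $\lambda_i\lambda_j$ | $p^i+p^j$ |
| $\lambda_i\Xi_{j,p-b}$ | $p^i+bp^{j-1}$ |
| $\partial\lambda_1\lambda_2\lambda_3$ | $p^3+p^2+(p-1)$ |

Multiplication by $v_3$ adds $p^3-1$ to $w$. So a $v_3$-multiple can occur in $\lambda_k\Xi_{k,p-a}$ only if $k=3$, and then only as $v_3x$ with $x$ a generator and $w(x)=ap^2+1$. Comparing base-$p$ expansions shows that $\lambda_k\Xi_{k,p-a}$ lies in a zero group unless $a=1$ and $k\in\{2,3\}$. In those two cases there are scalars $r,s,r',s'$ with

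$$
\begin{aligned}
\lambda_2\Xi_{2,p-1}&=r\,\lambda_1\lambda_2+s\,\lambda_1\Xi_{3,p-1},\\
\lambda_3\Xi_{3,p-1}&=r'\lambda_2\lambda_3+s'v_3\lambda_2\Xi_{1,p-1}.
\end{aligned}
$$

Mapping to $V_*X$ gives $r=r'=0$. Multiplying the first equation by $\lambda_2$ and the second by $\lambda_3$ gives

$$s\,\lambda_1\lambda_2\Xi_{3,p-1}=0,\qquad s'v_3\lambda_2\lambda_3\Xi_{1,p-1}=0.$$

By freeness, $s=s'=0$. Thus $\lambda_k\Xi_{k,d}=0$ in all cases, and the basis (5) gives the stated isomorphism of $\mathbb F_p[v_3]\otimes\Lambda$-modules. ∎

**Remark.** The applications to $V_*K(B_p)$ and $V_*K(B)$ in [AACHR, Thms. 1.2 and 1.3] are short deductions from this theorem and known comparison results for $K$-theory. They apply unchanged with the lifts provided by Lemma 2.
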